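\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\bG}{\mathbb{G}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Crit}{{\rm Crit}}
\newcommand{\Hess}{{\rm Hess}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Kos}{{\rm Kos}}
\newcommand{\mov}{{\rm mov}}
\newcommand{\red}{{\rm red}}
\newcommand{\pt}{{\rm pt}}
\newcommand{\coker}{{\rm coker}}
\newcommand{\codim}{{\rm codim}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
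\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Integral Bia{\l}ynicki-Birula decomposition in DT theory]{The integral Bia{\l}ynicki-Birula decomposition in Donaldson-Thomas theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a complex projective oriented d-critical scheme, with a linearized $\bG_m$-action preserving these structures. Descombes wrote the class of its Donaldson-Thomas cohomology in a Grothendieck ring as a sum over the fixed components. In this paper we prove that the cohomology itself is the corresponding direct sum, with coefficients in $\bZ[1/2]$ and with no condition on the stabilizers. The theorem holds for filtrable unions of cells in algebraic spaces, equivariantly and over any base, and it holds over $\bZ$ for global critical loci. It is sharp: the decomposition fails over $\bZ$ for a projective surface with a linearized action, and over every nonzero ring for a projective curve whose cells are not filtrable. We deduce an integral form of Kirwan surjectivity for the Donaldson-Thomas cohomology of quotients by reductive groups.
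\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{The Donaldson-Thomas perverse sheaf}

The ground field is $\bC$. Algebraic spaces are separated and of finite type, sheaves are taken in the classical topology, and $\Lambda$ is a commutative ring.

A d-critical structure on $X$, in the sense of Joyce \cite{Joy}, records how $X$ is locally the critical locus of a function on a manifold. Classical truncations of $-1$-shifted symplectic spaces, such as moduli of stable sheaves on a Calabi-Yau threefold, carry one. Given an orientation, the vanishing cycles of these functions glue to a perverse sheaf $P_X$ of abelian groups \cite{BBDJS}. We put $P_{X,\Lambda}=P_X\otimes^L\Lambda$. Its hypercohomology is the Donaldson-Thomas (DT) cohomology of $X$.

An \emph{oriented d-critical $G$-space} is an algebraic space with an action of an algebraic group $G$, an invariant d-critical structure and an equivariant orientation. It is a \emph{global critical locus} if $X=\Crit(f)$, where $f$ is an invariant function on a smooth $G$-space $U$ which vanishes on $X^\red$, and the orientation is $K_U$.

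\subsection*{Hyperbolic localization}

Let $X$ be an oriented d-critical $\bG_m$-space. Its fixed locus and its attractor form a correspondence
\[
X^0\xleftarrow{\ p\ }X^+\xrightarrow{\ \eta\ }X,\qquad p(x)=\lim_{t\to0}t\cdot x .
\]
The \emph{cells} are the preimages $X^+_c$ of the connected components $X^0_c$ of $X^0$. Descombes \cite[Theorem 7.1]{Des} showed that $X^0$ is an oriented d-critical space, that $\Ind_X(x)=\dim (T_xX)^{>0}-\dim (T_xX)^{<0}$ takes a constant value $\Ind_c$ on $X^0_c$, and that
\begin{align}\label{eqdes}
p_!\eta^*P_{X,\bQ}\simeq P_{X^0,\bQ}[-\Ind_X].
\end{align}
His isomorphism lifts to monodromic Nori motives. For proper $X$ it gives the identity
\begin{align}\label{eqclass}
[H^*(X,P_X)]=\sum_c\mathbb{L}^{\Ind_c/2}\,[H^*(X^0_c,P_{X^0_c})]
\end{align}
in their Grothendieck ring. The true analogue of the Bia{\l}ynicki-Birula decomposition would be an isomorphism
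\begin{align}\label{eqBB}
H^k(X,P_{X,\Lambda})\simeq\bigoplus_cH^{k-\Ind_c}(X^0_c,P_{X^0_c,\Lambda}).
\end{align}
For smooth projective $X$ this holds over $\bZ$ \cite{CG,Bro}. The aim of this paper is to find out for which coefficients it holds in DT theory.

\subsection*{The main result: toric localization with integral coefficients}

A locally closed invariant subspace $Y\subset X$ is \emph{filtrable} if there are cells $X_1^+,\dots,X_r^+$ and Zariski closed subsets $\emptyset=Y_0\subset Y_1\subset\dots\subset Y_r=Y$ such that $\eta$ maps $X^+_i$ homeomorphically onto $Y_i-Y_{i-1}$. If $X$ is an invariant closed subscheme of $V'\times\bP(V)$ for two representations $V',V$, then $\eta(X^+)$ is filtrable: one refines the filtration by the subspaces $\bP(V^{\geq w})$. In particular, a projective $X$ with a linearized action is itself filtrable.

We will use the following condition:
\begin{equation}\tag{$*$}\label{cond}
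\text{$2$ is invertible in $\Lambda$, or $X$ is a global critical locus.}
\end{equation}

\begin{theorem}(Theorem \ref{theomain})\label{intromain}
Let $X$ be an oriented d-critical $\bG_m$-space satisfying \eqref{cond}, let $Y\subset X$ be filtrable, and let $h:Y\to B$ be an invariant morphism to an algebraic space. There is an isomorphism
\[
h_!(P_{X,\Lambda}|_Y)\simeq\bigoplus_{i=1}^r(h|_{X^0_i})_!P_{X^0_i,\Lambda}[-\Ind_i]
\]
in the $\bG_m$-equivariant derived category of $B$, where the right hand side has the trivial equivariant structure. In particular \eqref{eqBB} holds over $\bZ[1/2]$ whenever $X$ is proper and filtrable.
\end{theorem}

When the orders of all the finite stabilizers are invertible in $\Lambda$, such a splitting can be obtained from \eqref{eqdes} by the Euler class argument of Atiyah and Bott \cite{AB}. The content of the theorem lies at the remaining primes, where that argument breaks down. For instance, all the odd torsion of the DT cohomology of a proper filtrable $X$ is read off from the fixed locus. We do not claim that the splitting is canonical or compatible with the monodromy.

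One would like \eqref{eqBB} to hold over $\bZ$ for every proper $X$. This is false, and neither of our two hypotheses can be removed.

\begin{theorem}(Propositions \ref{proptwo} and \ref{propcycle})
\begin{enumerate}
\item[$i)$] There is a projective oriented d-critical $\bG_m$-surface, with linearized action, for which \eqref{eqBB} fails over $\bZ$ and over $\bF_2$.
\item[$ii)$] There is a projective oriented d-critical $\bG_m$-curve for which \eqref{eqBB} fails over every nonzero ring.
\end{enumerate}
\end{theorem}

\subsection*{The main result: stacky version}

With integral coefficients, the instability stratification of a quotient stack need not be perfect, even in the smooth case. Nevertheless, Theorem \ref{intromain} implies that restriction to the semistable locus is surjective, with no condition on the stabilizers of unstable points.

\begin{theorem}(Theorem \ref{theokirwan})
Let $G$ be a connected reductive group, and let $X\subset\bP(V)$ be a projective oriented d-critical $G$-space with linear action, satisfying \eqref{cond}. Suppose that the stabilizers of the semistable points are finite, and that their orders and the torsion primes of $G$ are invertible in $\Lambda$. Then
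\[
H^*_G(X,P_{X,\Lambda})\to H^*_G(X^{ss},P_{X,\Lambda})
\]
is surjective.
\end{theorem}

Up to a shift, these groups are the DT cohomology of $[X/G]$ and of $[X^{ss}/G]$. Tori and products of general linear groups have no torsion primes.

\subsection*{Sketch of the proof of the main theorem}

We must show that the connecting morphisms of the filtration of $Y$ vanish, and we do this one prime $\ell$ at a time. Let $Z$ be the fixed locus of $\mu_\ell\subset\bG_m$. The group $\bG_m/\mu_\ell$ acts on $Z$ with smaller finite stabilizers, so we may assume the theorem for $Z$. Suppose that there is a $\bG_m$-equivariant morphism from $P_X$ to a shift of $P_Z$, over $\bZ_{(\ell)}$, whose cone is killed by a power of the equivariant parameter $u$. Then the connecting morphisms for $X$ are killed by a power of $u$. By the integral form of \eqref{eqdes} they lie in a module without $u$-torsion, so they vanish.

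On a critical chart, the required morphism is the restriction to the fixed part of the Milnor fibre. It is not a morphism of perverse sheaves, so it cannot simply be glued. We build instead a single critical chart for an open subset of the product of $X$ with a manifold. When $\ell$ is odd, the directions normal to $Z$ come in dual pairs, and we make them nondegenerate by adding Lagrange multipliers. For the directions along $Z$ we use all choices at once. These form a space approximating $BO$, whose cohomology away from $2$ is generated by globally defined classes. This lets us descend the morphism to $Z$.

\subsection*{Content}

Section \ref{secttool} collects facts on equivariant sheaves. Section \ref{sectdt} recalls the DT sheaf and checks \eqref{eqdes} over $\bZ$. Section \ref{sectcharts} constructs the restriction morphism. Section \ref{sectmain} proves the main theorem and gives the counterexamples. Section \ref{sectapp} treats tori of higher rank and Kirwan surjectivity.

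\subsection*{Relations to other works}

The closest results are those of Descombes \cite{Des} and of Kinjo, Park and Safronov \cite{KPS}, who prove \eqref{eqdes} for stacks, with rational coefficients. Khan and Ravi \cite[Corollary E]{KR} deduce a direct sum formula for rational equivariant DT cohomology, after inverting the equivariant parameters.

For manifolds, the use of cyclic subgroups to prove perfection modulo $\ell$ goes back to Frankel \cite{Fra}. Integral equivariant formality and integral Kirwan surjectivity for Hamiltonian manifolds are due to Bai and Pomerleano \cite{BP} and to Pomerleano and Teleman \cite{PT}. They use complex oriented cohomology theories, and \cite{PT} does not invert the torsion primes. Our statements in Section \ref{sectapp} are modelled on theirs, but the proofs use only ordinary cohomology.

Restriction to a $\mu_\ell$-fixed locus modulo perfect complexes is the Smith theory of Treumann \cite{Tre}, see also \cite{KR}. That the choices of a critical chart are governed by quadratic bundles is the principle behind \cite{Joy,BBDJS}, and it was given a homotopical form by Hennion, Holstein and Robalo \cite{HHR}. Lemma \ref{lemstein} is a variant of Grauert's tube construction, and it plays the role of Jouanolou's trick.

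\section{Equivariant sheaves toolbox}\label{secttool}

\subsection{Inflated and nilpotent complexes}

We write $D_G(W,\Lambda)$ for the bounded equivariant derived category of \cite{BL}. On algebraic spaces all our complexes are constructible. For $\Lambda\subset\bQ$, their $\Ext$ groups are then finitely generated in each degree and commute with localization of $\Lambda$. For connected $G$ there is a spectral sequence
\begin{align}\label{eqss}
H^a(BG,\Ext^b(E,E'))\Rightarrow\Ext_G^{a+b}(E,E').
\end{align}
It shows that a morphism between equivariant perverse sheaves is automatically equivariant. It also shows that restriction from $\bG_m$ to the unit circle $\bS$ is fully faithful.

Let $u$ be the generator of $H^2(B\bG_m,\bZ)$. An object $E$ of $D_{\bG_m}(W,\Lambda)$ is \emph{$u$-nilpotent} if $u^N:E\to E[2N]$ vanishes for some $N$. This property is preserved by extensions, pullbacks and $!$-pushforwards.

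If $G$ acts trivially on $B$, an object of $D_G(B,\Lambda)$ is \emph{inflated} if it is isomorphic to a complex on $B$ with the trivial equivariant structure.

\begin{lemma}\label{leminfl}
A morphism between inflated objects of $D_{\bG_m}(B,\Lambda)$ which factors through a $u$-nilpotent object is zero.
\end{lemma}

\begin{proof}
The morphism is killed by a power of $u$. For inflated $M,M'$, the K\"unneth formula gives $\Ext^*_{\bG_m}(M,M')=\Ext^*(M,M')[u]$, on which $u$ is injective.
\end{proof}

\begin{lemma}\label{lemnilp}
Let $\ell$ be a prime, $\mu=\mu_\ell$ and $\Lambda=\bZ_{(\ell)}$. Let $W$ be an algebraic space with a $\bG_m$-action, and let $E\in D_{\bG_m}(W,\Lambda)$. If the stalk of $E$ at each point of $W^\mu$ is a perfect complex of $\Lambda[\mu]$-modules, then $E$ is $u$-nilpotent.
\end{lemma}

\begin{proof}
After cutting $W$ into invariant locally closed pieces, we may assume either that $\mu$ acts freely, or that $\mu$ acts trivially, $W$ is smooth and $E$ has locally constant cohomology. In both cases $\Ext^k_\mu(E,E)=0$ for large $k$. In the first case this group is the cohomology of a bounded complex on $W/\mu$. In the second it is computed by a spectral sequence from the cohomology of local systems with fibres $\Ext^b_{\Lambda[\mu]}(E_w,E_w)$.

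The circle bundle $B\mu\to B\bG_m$ has Euler class $\ell u$, so there is an exact sequence
\[
\Ext^{k-2}_{\bG_m}(E,E)\xrightarrow{\ \ell u\ }\Ext^{k}_{\bG_m}(E,E)\to\Ext^k_\mu(E,E).
\]
For large $k$, the middle term is thus an $\ell$-divisible finitely generated $\Lambda$-module. Hence it is zero, and so is $u^N$ for large $N$.
\end{proof}

\subsection{Reduction to a relatively compact subset}

\begin{lemma}\label{lemcompact}
Let $Z$ be an algebraic space with a $\bG_m$-action and a finite algebraic stratification. There is a relatively compact $\bS$-invariant open subset $Z'\subset Z$, meeting every stratum, such that $R\Gamma(Z,E)\simeq R\Gamma(Z',E)$ for every bounded complex $E$ whose cohomology is locally constant on the strata.
\end{lemma}

\begin{proof}
The space $Z(\bC)$ is a locally compact Hausdorff semialgebraic space, so it embeds as a closed semialgebraic subset of some $\bR^N$ \cite{Rob}. The function $\nu(z)=\max_{t\in\bS}|t\cdot z|$ is continuous, proper, invariant and semialgebraic. By Hardt's theorem \cite{Har}, it is a trivial fibration, compatibly with the strata, over some interval $(a,\infty)$. Take $Z'=\{\nu<a+1\}$.
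\end{proof}

\section{Recollection on DT theory}\label{sectdt}

\subsection{Critical charts and the DT sheaf}

The theory of \cite{Joy,BBDJS} applies to algebraic and to complex analytic spaces, compatibly with analytification. We need both settings.

A d-critical structure on $X$ is a section $s$ of a sheaf $\mathcal{S}^0_X$, which is functorial in $X$. Let $R\subset X$ be open, and let $R\subset U$ be a closed embedding in a manifold, with ideal $I$. Then $s|_R$ is a section of $\cO_U/I^2$. If $F$ is a function on $U$ with $s|_R=F+I^2$, we call $(R,U,F)$ a \emph{weak chart}. The Jacobian ideal $J_F$ is then contained in $I$. A \emph{critical chart} is a weak chart with $J_F=I$, and by definition $X$ is covered by critical charts.

At a point $x\in R$ of a weak chart, the Hessian of $F$ kills $T_xX$. It therefore defines a symmetric form $\Hess_xF$ on
\[
N_x=T_xU/T_xX .
\]
We use the following results.
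\begin{enumerate}
\item[$a)$] \cite[Theorem 2.28]{Joy} There is a line bundle $K_X$ on $X^\red$, with an isomorphism $K_X\simeq K_U^{\otimes2}$ on each critical chart, and with canonical isomorphisms $K_X|_x\simeq(\det T^*_xX)^{\otimes2}$. At $x$, these two identifications differ by the discriminant of $\Hess_xF$ on $N_x$. An orientation is a square root $K_X^{1/2}$ of $K_X$. On a critical chart, the square roots $K_X^{1/2}\simeq K_U$ of the first isomorphism form a $\bZ/2$-torsor $Q_U$.
\item[$b)$] \cite[Theorem 6.9]{BBDJS} The perverse sheaf $P_X$ is Verdier self-dual. On each critical chart,
\[
P_X|_R\simeq\phi_F\bZ_U[\dim U]\otimes_{\bZ/2}Q_U,\qquad\text{where }\phi_F=R\Gamma_{\{{\rm Re}F\leq0\}}(-)|_R .
\]
\item[$c)$] \cite[Section 4]{BBBJ} If $g:X'\to X$ is smooth of relative dimension $d$, then $X'$ is d-critical and oriented by $g^*K_X^{1/2}\otimes K_{X'/X}$, and $P_{X'}\simeq g^*P_X[d]$. The same holds for stacks. In particular the DT sheaf of an oriented d-critical $G$-space is equivariant.
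\end{enumerate}

The next lemma is a variant of \cite[Proposition 2.7]{Joy}.

\begin{lemma}\label{lemweak}
Let $(R,U,F)$ be a weak chart and $x\in R$. The differential at $x$ induces an isomorphism
\[
I/(J_F+\fm_xI)\simeq\coker(\Hess_xF:N_x\to N_x^*).
\]
In particular, $J_F=I$ near $x$ if and only if $\Hess_xF$ is nondegenerate on $N_x$.
\end{lemma}

\begin{proof}
The map $d_x:I/\fm_xI\to N_x^*$ is surjective, and it sends $J_F$ onto the image of the Hessian. We must show that its kernel lies in the image of $J_F$.

By the splitting lemma, $X$ has a critical chart at $x$ with function $f(a)$ vanishing to order at least $3$. This chart is a minimal embedding of $X$. Hence there are coordinates $(a,b)$ on $U$ such that $I=(\partial_af,b)$. Both $F$ and $f(a)$ represent $s$, so $F-f\in I^2$. The kernel of $d_x$ is spanned by the $\partial_{a_j}f$. Since $\partial_{a_j}I\subset\fm_x$, we have $\partial_{a_j}F\equiv\partial_{a_j}f$ modulo $\fm_xI$.
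\end{proof}

\subsection{Fixed loci of cyclic groups}

Let $\ell$ be a prime and $\mu=\mu_\ell$. A complex representation of $\mu$ splits as $M=M^\mu\oplus M^\mov$. If $\ell$ is odd, we write $M^\mov=M_+\oplus M_-$, where $M_\pm$ is the sum of the eigenspaces of the characters $t^{\pm a}$ with $0<a<\ell/2$. For an invariant symmetric form, $M^\mu$ is orthogonal to $M^\mov$, and $M_+$ and $M_-$ are isotropic.

\begin{lemma}\label{lemfixed}
Let $\mu$ act on a d-critical space $(X,s)$, preserving $s$, and let $Z=X^\mu$.
\begin{enumerate}
\item[$i)$] The restriction of $s$ is a d-critical structure on $Z$. If $(R,U,F)$ is an equivariant critical chart of $X$, then $(R^\mu,U^\mu,F|_{U^\mu})$ is a critical chart of $Z$.
\item[$ii)$] For such a chart, the cone of the restriction morphism
\begin{align}\label{eqres}
(\phi_F\Lambda_U)|_{R^\mu}\to\phi_{F|_{U^\mu}}\Lambda_{U^\mu}
\end{align}
has stalks which are perfect over $\Lambda[\mu]$.
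\item[$iii)$] If $\ell$ is odd and $(R,U,F)$ is an equivariant weak chart, then $\dim(N_z)_--\dim(N_z)_+$ is locally constant on $R^\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
$i)$ The derivatives of an invariant function in the moving directions vanish on $U^\mu$, which gives the second claim. Analytic equivariant critical charts exist near each $z\in Z$: embed the germ of $X$ equivariantly in $T_zX$, average a function representing $s$, and apply Lemma \ref{lemweak}. So $Z$ is analytically d-critical. In the algebraic case, Lemma \ref{lemweak} then shows that an \'etale-local algebraic weak chart of $Z$ with $N_z=0$ is critical near $z$.

$ii)$ Let $M$ be the Milnor fibre of $F$ in a small closed invariant ball around a fixed point. Up to a shift, the stalk of the cone is $R\Gamma(M,M^\mu;\Lambda)$. An equivariant triangulation represents it by a finite complex of free $\Lambda[\mu]$-modules, since $\mu$ acts freely on $M-M^\mu$.

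$iii)$ On a critical chart the Hessian pairs $(N_z)_+$ perfectly with $(N_z)_-$. Hence $\dim(T_zX)_--\dim(T_zX)_+$ is locally constant on $Z$, and the claim follows.
\end{proof}

\subsection{Hyperbolic localization over the integers}

\begin{proposition}\label{prophyp}
Let $X$ be an oriented d-critical $\bG_m$-space, and orient $X^0$ as in \cite{Des}. Then $p_!\eta^*P_X\simeq P_{X^0}[-\Ind_X]$ in $D_{\bG_m}(X^0,\bZ)$, where the right hand side is inflated.
\end{proposition}

\begin{proof}
The space $X$ is covered by equivariant \'etale critical charts $(R,U,f)$ \cite[Proposition 6.5]{Des}. On such a chart, \eqref{eqdes} is by construction \cite[Proposition 6.2, Theorem 6.14]{Des} a composite of the following maps:
\begin{itemize}
\item base change, and restriction to the support;
\item the exchange isomorphism between $p_!\eta^*$ and $\phi_f$;
\item the trace isomorphism of the affine bundle $U^+\to U^0$;
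\item an isomorphism of $\bZ/2$-torsors.
\end{itemize}
Each of them is defined and invertible over $\bZ$. For the exchange map this is \cite[Theorem 3.7]{Des}, which is proved for arbitrary coefficient systems; see also \cite{Ric}. The half Tate twist of \cite{Des} becomes the tensor product with $\phi_{x^2}\bZ\simeq\bZ[-1]$.

Thus $p_!\eta^*P_X[\Ind_X]$ is perverse, and it has local isomorphisms to $P_{X^0}$ which agree on overlaps after tensoring with $\bQ$. Multiplication by a nonzero integer is injective on the perverse sheaf $P_{X^0}$, because vanishing cycles are exact. So the groups of morphisms of perverse sheaves into $P_{X^0}$ have no torsion. Hence the local isomorphisms agree over $\bZ$, and they glue. The result is equivariant by \eqref{eqss}.
\end{proof}

\section{Critical charts along the fixed locus of a cyclic subgroup}\label{sectcharts}

In this section $X$ is an oriented d-critical $\bG_m$-space, $\ell$ is an odd prime, $\mu=\mu_\ell$ and $Z=X^\mu$. All sheaves have coefficients in $\Lambda=\bZ_{(\ell)}$, which we omit from the notation. Our goal is the following statement.

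\begin{proposition}\label{proprho}
The space $Z$ has a $\bG_m/\mu$-equivariant orientation for which there are a locally constant function $n:Z\to\bZ$ and a morphism
\[
\rho:P_X|_Z\to P_Z[n]
\]
in $D_{\bG_m}(Z,\Lambda)$ whose cone has stalks which are perfect over $\Lambda[\mu]$.
\end{proposition}

Fix a finite algebraic Whitney stratification of $Z$, with connected strata, adapted to $P_X|_Z$ and to the vanishing cycle sheaves of the critical charts of $Z$. Let $Z'\subset Z$ be given by Lemma \ref{lemcompact}. We now work with complex analytic spaces. Equivariance refers to the circle $\bS$, and representations are unitary and finite dimensional.

\subsection{A global weak chart}

\begin{lemma}\label{lemstein}
There are a representation $A_0$, a continuous equivariant map $\sigma:X\to A_0$ and an equivariant weak chart $(R_0,U_0,F_0)$ of $X\times A_0$ with the following properties. The open set $R_0$ contains the graph of $\sigma|_{Z'}$, and its ideal in $U_0$ is generated by finitely many global eigenfunctions $g_j$ of $\bS$.
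\end{lemma}

\begin{proof}
Each point of $X$ has an affine $\bG_m$-equivariant \'etale neighbourhood preserving its stabilizer \cite[Section 4]{AHR}. Such a map is injective near the corresponding $\bS$-orbit. So $X$ is covered by invariant open sets $X_\alpha$ with equivariant holomorphic locally closed embeddings $z_\alpha:X_\alpha\to V_\alpha$ in representations.

Choose a smooth invariant function $\theta\geq0$ on $X$ which vanishes on $Z'$, and such that $\{\theta\leq2\}$ is compact. Choose finitely many smooth invariant functions $\chi_\alpha$, with compact support in $X_\alpha$, such that the interiors of the sets $\{\chi_\alpha=1\}$ cover $\{\theta\leq2\}$. Put
\[
A_0=\bigoplus_\alpha\overline{V}_\alpha,\qquad\sigma=(\chi_\alpha\bar z_\alpha)_\alpha,\qquad\psi(x,w)=|w-\sigma(x)|^2 .
\]
Near an interior point of $\{\chi_\alpha=1\}$, extend $\sigma$ smoothly to $V_\alpha$ so that its $\alpha$-component is complex conjugation. The tangent spaces of the graph then contain no complex line. The real Hessian of $\psi$ along the graph is semipositive, with these tangent spaces as kernels. Hence the Levi form of $\psi$ is positive definite along the graph.

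By compactness, for large $t$ the function $\varphi=t\psi+\theta$ is strictly plurisubharmonic on the relatively compact set $R'=\{\varphi<2\}$. Then $(2-\varphi)^{-1}$ is a strictly plurisubharmonic exhaustion of $R'$, so $R'$ is Stein \cite{Nar}. The same holds for $R_0=\{\varphi<1\}$. This set is relatively compact in $R'$, and it contains the compact graph $\Gamma$ of $\sigma$ over the closure of $Z'$.

Eigenfunctions span a dense subspace of $\cO(R')$. Finitely many of them therefore give an equivariant map to a representation $V$ which is an injective immersion near the closure of $R_0$. So $R_0$ is a locally closed Stein subspace of $V$. By Siu's theorem \cite{Siu}, it is closed in a Stein open subset $\Omega$ of $V$. The set $U_0=\bigcap_{k\in\bS}k\Omega$ is open, invariant and pseudoconvex, hence Stein.

Let $I$ be the ideal of $R_0$ in $U_0$. By Cartan's Theorem B, the d-critical structure lifts from $\cO/I^2$ to a function $F_0$, which we average over $\bS$. By Theorem A and the density of eigenfunctions, finitely many eigenfunctions generate $I$ along $\Gamma$. Finally we shrink $U_0$ and $R_0$ to the locus where they generate $I$.
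\end{proof}

\subsection{The moving directions}

\begin{lemma}\label{lemnormal}
There are a smooth $\bG_m$-variety $A$, an equivariant weak chart $(R_2,U_2,F_2)$ of $X\times A$, a continuous equivariant map $\gamma:Z'\to R_2^\mu$ lifting the inclusion $Z'\subset X$, and an equivariant holomorphic map $g:U_2\to W$ to a representation of $\bS/\mu$, vanishing on $R_2$, such that at each point $y$ of $\gamma(Z')$:
\begin{enumerate}
\item[$i)$] $\Hess_yF_2$ is nondegenerate on $N_y^\mov$;
\item[$ii)$] $d_yg$ is injective on $N_y^\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start from Lemma \ref{lemstein}. Say that an eigenfunction has \emph{type $\pm$} if $f(tv)=t^{\pm a}f(v)$ for $t\in\mu$, with $0<a<\ell/2$. At a $\mu$-fixed point, its differential factors through the summand $T_\pm$ of the tangent space.

For each generator $g_j$ of type $+$, add a variable $w_j$ of the opposite $\bS$-weight. On the resulting product $U_1$ of $U_0$ with an affine space, put
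\[
F_1=F_0+\sum_jw_jg_j .
\]
This is a weak chart for $R_0=R_0\times\{0\}$, whose ideal $I_1$ is generated by the $g_j$ and the $w_j$. Let $N_1$ be its normal space at a point of $R_0^\mu$. The new directions lie in $(N_1)_-$, and $\Hess F_1(v,\partial_{w_j})=dg_j(v)$. As the $g_j$ generate the ideal of $R_0$ in $U_0$, the map
\begin{align}\label{eqinj}
\Hess F_1:(N_1)_+\to((N_1)_-)^*
\end{align}
is injective. Its transpose is therefore surjective.

Let $\mathcal{E}$ be the moving part of the restriction of the coherent sheaf $I_1/J_{F_1}$ to $(R_0^\mu)^\red$. By Lemma \ref{lemweak}, its fibres are the cokernels of \eqref{eqinj}. They have locally constant dimension by Lemma \ref{lemfixed} $iii)$, so $\mathcal{E}$ is an equivariant vector bundle.

Let $E\subset\Gamma(U_1,I_1)$ be the span of the generators of type $-$. It surjects onto each fibre of $\mathcal{E}$. Taking the orthogonal complement of the kernel defines a continuous equivariant map
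\[
\tau:R_0^\mu\to A_1:=\bigsqcup_k\Gr(k,E).
\]
Now put
\[
U_2=\{(v,\zeta,e):v\in U_1,\ \zeta\in A_1,\ e\in\zeta\},\qquad F_2=F_1(v)+e(v).
\]
Let $A=A_0\times A_1$, and embed $R_2=R_0\times A_1$ in $U_2$ by $e=0$. The term $e(v)$ is invariant and lies in the square of the ideal of $R_2$. So we have an equivariant weak chart of $X\times A$.

For $z\in Z'$, put $y_0=(z,\sigma(z))$ and $\gamma(z)=(y_0,\tau(y_0))$. This point is fixed by $\mu$, by equivariance. Its normal space is $N=N_1\oplus\tau(y_0)$, with $N_+=(N_1)_+\oplus\tau(y_0)$ and $N_-=(N_1)_-$. The Hessian $N_+\to(N_-)^*$ is the sum of \eqref{eqinj} and of $e\mapsto de$. It is bijective by the choice of $\tau$, which proves $i)$. For $ii)$, take as components of $g$ those $g_j$ which are $\mu$-invariant.
\end{proof}

\subsection{The fixed directions}

Fix an integer $m>\dim X+\dim U_2$. Let $\xi$ be the tautological bundle on $\Gr(m,\bC^{2m})$, with the trivial action of $\bS$. Let $\Pi$ be the total space of the bundle of quadratic forms on $W\oplus\xi$. It is a smooth variety on which $\mu$ acts trivially. Put
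\[
U_3=\{(v,\xi,q,e'):v\in U_2,\ (\xi,q)\in\Pi,\ e'\in\xi\},\qquad F=F_2(v)+q(g(v),e').
\]
This is an equivariant weak chart for $R_2\times\Pi$, embedded by $e'=0$. Call its ideal $I_3$. Removing the support of $I_3/J_F$, we obtain an equivariant \emph{critical} chart $(R,U,F)$ of $X\times A\times\Pi$. Consider the open subset
\[
O=\{(z,b)\in Z'\times\Pi:(\gamma(z),b)\in R\}.
\]
It has an action of $\bS/\mu$, an equivariant map to $R^\mu$, and a projection $\pi:O\to Z'$.

\begin{lemma}\label{lemfibre}
For each $z\in Z'$, the fibre $O_z$ is nonempty. In degrees less than $m$, its homology with coefficients in $\Lambda$ is free, with a basis dual to the monomials in $c_2(\xi),c_4(\xi),c_6(\xi),\dots$.
\end{lemma}

\begin{proof}
Let $N$ be the normal space of $(R_2,U_2,F_2)$ at $\gamma(z)$, and let $k=\dim N^\mu$. The term $q(g(v),e')$ does not change the Hessian on $N^\mov$. By Lemmas \ref{lemweak} and \ref{lemnormal} $i)$, the fibre $O_z$ is thus the set of $(\xi,q)$ for which $\Hess F$ is nondegenerate on $N^\mu\oplus\xi$. By Lemma \ref{lemnormal} $ii)$, for fixed $\xi$ this Hessian is a surjective affine function of $q$, with values in the symmetric forms on $N^\mu\oplus\xi$.

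Hence $O_z$ is homotopy equivalent to the bundle of nondegenerate quadratic forms on $\bC^k\oplus\xi$. This is the homotopy fibre product
\[
\Gr(m,\bC^{2m})\times_{BU(m+k)}BO(m+k).
\]
The map $\Gr(m,\bC^{2m})\to BU(m+k)$ is $2m$-connected, and $BO(m+k)\to BO$ is $m$-connected. So $O_z\to BO$ is an isomorphism on homology in degrees less than $m$. As $2$ is invertible in $\Lambda$, the homology of $BO$ is free, and its cohomology is the polynomial ring on the Pontryagin classes. These pull back to $\pm c_{2i}(\xi)$.
\end{proof}

\subsection{Construction of the restriction morphism}

\begin{proof}[Proof of Proposition \ref{proprho}]
\emph{Step 1: the orientation.} By Lemma \ref{lemfixed}, $(R^\mu,U^\mu,F|_{U^\mu})$ is a critical chart of $Z\times A^\mu\times\Pi$. On $(R^\mu)^\red$, the two charts give
\[
K_X\otimes K_A^{\otimes2}\otimes K_\Pi^{\otimes2}\simeq K_U^{\otimes2},\qquad K_Z\otimes K_{A^\mu}^{\otimes2}\otimes K_\Pi^{\otimes2}\simeq K_{U^\mu}^{\otimes2}.
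\]
Divide these and pull back to $O$. We get an isomorphism of equivariant topological line bundles
\begin{align}\label{eqK}
\pi^*K_X\simeq\pi^*(K_Z\otimes L^{\otimes2}),\qquad L=\gamma^*\bigl(\det(T^*U_2)^\mov\otimes\det(TA)^\mov\bigr).
\end{align}
We compute it at $(z,b)$ using the pointwise description $a)$ of Section \ref{sectdt}. The discriminant of the Hessian on $N^\mu\oplus\xi$ occurs for both charts, and it cancels. There remains the discriminant on $N^\mov$, which does not depend on $b$. Since $\pi$ is an open surjection, \eqref{eqK} descends to $Z'$.

Thus $K_X^{1/2}\otimes L^{-1}$ is an equivariant topological square root of $K_Z$ on $Z'$. The group $\mu$ has odd order and acts trivially on $K_Z$, so it acts trivially on this square root.

Equivariant square roots are the trivializations of an equivariant $\bZ/2$-gerbe. By Lemma \ref{lemcompact}, the spaces $Z$ and $Z'$ have the same $\bS/\mu$-equivariant cohomology with coefficients in $\bZ/2$, and this is also the \'etale cohomology of $[Z/(\bG_m/\mu)]$. Hence our square root extends to an algebraic $\bG_m/\mu$-equivariant orientation of $Z$. By construction, the torsors $Q_U$ and $Q_{U^\mu}$ have equivariantly isomorphic pullbacks to $O$.

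\emph{Step 2: the morphism on $O$.} By $b)$ and $c)$ of Section \ref{sectdt}, the pullbacks of $P_X$ to $R$ and of $P_Z$ to $R^\mu$ are shifts of $\phi_F\Lambda_U\otimes Q_U$ and of $\phi_{F|_{U^\mu}}\Lambda_{U^\mu}\otimes Q_{U^\mu}$. These identifications are equivariant by \eqref{eqss}. Pull back \eqref{eqres} to $O$ and twist it by the common torsor. This gives an equivariant morphism
\[
\tilde\rho:\pi^*(P_X|_{Z'})\to\pi^*(P_Z[n]|_{Z'}),
\]
whose cone has perfect stalks by Lemma \ref{lemfixed} $ii)$. Here
\[
n(z)=\codim(U_2^\mu,U_2)-\codim(A^\mu,A)\leq\dim U_2,
\]
with codimensions taken at $\gamma(z)$. The function $n$ is locally constant. It extends to $Z$, since $\pi_0(Z')=\pi_0(Z)$.

\emph{Step 3: descent to $Z'$.} As $O$ is open in $Z'\times\Pi$, the functor $\pi^*$ has the left adjoint $\pi_\#=\pi_![2\dim\Pi]$. It satisfies the projection formula, and the stalk of $\pi_\#\Lambda$ at $z$ is the chain complex of $O_z$. So $\tilde\rho$ corresponds to a morphism
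\[
\tilde\rho^\#:P_X|_{Z'}\otimes\pi_\#\Lambda\to P_Z[n]|_{Z'}.
\]
Each monomial $\alpha$ in the even Chern classes of $\xi$ is a morphism $\Lambda_O\to\Lambda_O[\deg\alpha]$. By adjunction, these monomials define
\[
\kappa:\pi_\#\Lambda\to M:=\bigoplus_{\deg\alpha<m}\Lambda_{Z'}[\deg\alpha]
\]
in $D_{\bS/\mu}(Z',\Lambda)$. By Lemma \ref{lemfibre}, the fibre $M'$ of $\kappa$ lies in cohomological degrees $\leq-m$. The same then holds for $P_X|_{Z'}\otimes M'$. On the other hand, $P_Z[n]$ lies in degrees $\geq-\dim Z-n>-m$. Therefore $\tilde\rho^\#$ vanishes on $P_X|_{Z'}\otimes M'$, and we can write
\[
\tilde\rho^\#=\bar\rho\circ(1\otimes\kappa)
\]
in $D_\bS(Z',\Lambda)$. Let $\rho$ be the restriction of $\bar\rho$ to the summand $\alpha=1$.

We compute the stalk of $\rho$ at $z$, as a morphism of complexes of $\Lambda[\mu]$-modules. A point $b\in O_z$ defines $\beta:\Lambda\to(\pi_\#\Lambda)_z$. Both $\beta$ and $\kappa_z$ are inflated from the derived category of $\Lambda$-modules. In that category there are no nonzero maps $\Lambda\to\Lambda[d]$ with $d>0$. So $\kappa_z\beta$ is the inclusion of the summand $\alpha=1$, and
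\[
\rho_z=\tilde\rho^\#_z\circ(1\otimes\beta)=\tilde\rho_{(z,b)}.
\]
By Step 2, the cone of $\rho_z$ is perfect.

\emph{Step 4: extension to $Z$.} The complex $R\mathcal{H}om(P_X|_Z,P_Z[n])$ is constructible for our Whitney stratification. By Lemma \ref{lemcompact} and \eqref{eqss}, $\rho$ extends to a morphism in $D_{\bG_m}(Z,\Lambda)$. Its cone is locally constant along the strata, as a complex of sheaves of $\Lambda[\mu]$-modules. Each stratum is connected and meets $Z'$, so all the stalks of the cone are perfect.
\end{proof}

\section{The Bia{\l}ynicki-Birula decomposition}\label{sectmain}

\subsection{Proof of the main theorem}

Let $X$ be an oriented d-critical $\bG_m$-space, let $Y\subset X$ be filtrable, and let $h:Y\to B$ be invariant. Write $S_i=Y_i-Y_{i-1}$, and denote all the restrictions of $h$ by $h$. Every $E\in D_{\bG_m}(X,\Lambda)$ gives triangles in $D_{\bG_m}(B,\Lambda)$, functorial in $E$:
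\begin{align}\label{eqtri}
h_!(E|_{S_i})\to h_!(E|_{Y_i})\to h_!(E|_{Y_{i-1}})\xrightarrow{\ \delta_i(E)\ }h_!(E|_{S_i})[1].
\end{align}

\begin{theorem}\label{theomain}
Under condition \eqref{cond}, the morphisms $\delta_i(P_{X,\Lambda})$ vanish, and
\[
h_!(P_{X,\Lambda}|_Y)\simeq\bigoplus_{i=1}^r(h|_{X^0_i})_!P_{X^0_i,\Lambda}[-\Ind_i]
\]
in $D_{\bG_m}(B,\Lambda)$, where the right hand side is inflated.
\end{theorem}

\begin{proof}
Since $h$ is invariant, $h\circ\eta=h\circ p$ on $X^+_i$. By Proposition \ref{prophyp}, the complex
\begin{align}\label{eqgr}
h_!(P_{X,\Lambda}|_{S_i})\simeq(h|_{X^0_i})_!P_{X^0_i,\Lambda}[-\Ind_i]
\end{align}
is inflated. So it suffices to prove the vanishing of the $\delta_i$.

Over $\bZ$, the morphism $\delta_i(P_X)$ lies in a finitely generated abelian group whose formation commutes with localization. It is therefore enough to treat $\Lambda=\bZ_{(\ell)}$, where $\ell$ is any odd prime in general, and any prime if $X$ is a global critical locus. Fix such an $\ell$, and drop $\Lambda$ from the notation.

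Only finitely many subgroups of $\bG_m$ occur as stabilizers. So there is a least $e\geq0$ such that $X^{\mu_{\ell^e}}=X^0$ as sets. We argue by induction on $e$. If $e=0$, the $S_i$ are open and closed in $Y$, and the $\delta_i$ vanish.

Let $e>0$, and let $j:Z\to X$ be the fixed locus of $\mu=\mu_\ell$, with the action of $\bG_m/\mu\simeq\bG_m$. Proposition \ref{proprho} gives an equivariant orientation of $Z$ and a morphism $\rho$. If $X$ is a global critical locus we use Lemma \ref{lemfixed} $i)$, $ii)$ instead. That lemma allows $\ell=2$, and it shows that $Z$ is again a global critical locus. In both cases, the cone $C$ of the composite
\[
\rho':P_X\to j_*(P_X|_Z)\to j_*P_Z[n]
\]
has perfect stalks on $Z$. It is $u$-nilpotent by Lemma \ref{lemnilp}.

The space $Z$ has the same fixed points as $X$, and its cells are the preimages of $Z$ in the cells of $X$. So $Y\cap Z$ is filtrable by the subsets $Y_i\cap Z$. The integer attached to $Z$ is $e-1$. By induction, $\delta_i(j_*P_Z)$ vanishes in $D_{\bG_m/\mu}(B,\Lambda)$, and hence in $D_{\bG_m}(B,\Lambda)$. Treating the connected components of $Z$ separately, we get $\delta_i(j_*P_Z[n])=0$.

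Now argue by induction on $i$. If $\delta_k(P_X)=0$ for $k<i$, then the source and the target of $\delta_i(P_X)$ are inflated, by \eqref{eqgr}. By functoriality of \eqref{eqtri}, the composite
\[
h_!(P_X|_{Y_{i-1}})\xrightarrow{\ \delta_i(P_X)\ }h_!(P_X|_{S_i})[1]\xrightarrow{\ \rho'\ }h_!((j_*P_Z[n])|_{S_i})[1]
\]
factors through $\delta_i(j_*P_Z[n])$, so it is zero. Hence $\delta_i(P_X)$ factors through the $u$-nilpotent object $h_!(C|_{S_i})$. It vanishes by Lemma \ref{leminfl}.
\end{proof}

\begin{remark}
Over $\bZ$, the theorem says that the order of each $\delta_i(P_X)$ is a power of $2$. If $B$ is a point and the groups $H^*_c(X^0_i,P_{X^0_i})$ have no $2$-torsion, it follows by induction on $i$ that the decomposition holds over $\bZ$.
\end{remark}

\subsection{Failure at the prime 2}

\begin{proposition}\label{proptwo}
There is a projective oriented d-critical $\bG_m$-surface, with linearized action, for which \eqref{eqBB} fails over $\bF_2$ and over $\bZ$.
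\end{proposition}

\begin{proof}
The critical locus of $xyz$ on $\bA^3$ is the reduced union of the three axes. Let $\mathcal{T}$ be its closure in $\bP^3$, obtained by adding three smooth points. The sheaf $\mathcal{S}^0$ vanishes on smooth spaces, so the d-critical structure extends to $\mathcal{T}$. Let $\bG_m$ act with weights $(2,-1,-1)$, and let $\bZ/2$ exchange $y$ and $z$.

On the smooth locus of $\mathcal{T}$, an orientation is the same as a $\bZ/2$-torsor. On each punctured axis, the orientation $K_{\bA^3}$ corresponds to the orientation torsor of the transverse Hessian. This torsor is trivial, because the form is hyperbolic. It therefore extends uniquely over the point at infinity, together with the group actions. So $\mathcal{T}$ is an oriented d-critical $(\bG_m\times\bZ/2)$-space.

Let $C$ be an elliptic curve, on which $\bG_m$ acts trivially and $\bZ/2$ acts by a nontrivial translation. Put $C'=C/(\bZ/2)$ and
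\[
X=(\mathcal{T}\times C)/(\bZ/2).
\]
The action of $\bZ/2$ is free, so $X$ is an oriented d-critical $\bG_m$-space. It is projective, with linearized action.

The fixed locus consists of three smooth curves. The origin of $\mathcal{T}$ gives a copy $C_0$ of $C'$, of index $1-2=-1$. The point at infinity of the $x$-axis gives another copy of $C'$, also of index $-1$. The two other points at infinity give one copy of $C$, of index $1$. Over $\bF_2$, the DT sheaf of a smooth curve is $\bF_2[1]$ for any orientation. So the right hand side of \eqref{eqBB} has dimension $2$ in degree $-2$.

Since $X$ is a surface, $H^{-2}(X,P_{X,\bF_2})$ is the space of global sections of $\mathcal{H}=\mathcal{H}^{-2}(P_{X,\bF_2})$. This sheaf is locally constant on the smooth surface $X-C_0$, and every component of $X-C_0$ has $C_0$ in its closure. Hence a section is determined by its germs along $C_0$.

Near $C_0$ we have the critical chart $(\bA^3\times C)/(\bZ/2)$, with function $xyz$. So $\mathcal{H}|_{C_0}$ is the local system with fibre $H^1(\{xyz=1\},\bF_2)=\bF_2^2$. This space has a basis given by the coordinates $y$ and $z$, and the monodromy exchanges the two basis vectors. The invariants form a line, so $\dim H^{-2}(X,P_{X,\bF_2})\leq1$.

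Thus \eqref{eqBB} fails over $\bF_2$. By universal coefficients it fails over $\bZ$.
\end{proof}

\subsection{Failure without filtrability}

The next example comes from the Tate curve. Compare the example of a non-good action in \cite[Section 2.6]{Joy}.

\begin{proposition}\label{propcycle}
There is a projective oriented d-critical $\bG_m$-curve for which \eqref{eqBB} fails over every nonzero ring.
\end{proposition}

\begin{proof}
Glue affine planes with coordinates $(x_i,y_i)$, for $i\in\bZ$, by
\[
(x_{i+1},y_{i+1})=(y_i^{-1},x_iy_i^2).
\]
The resulting smooth surface carries the function $t=x_iy_i$, the volume form $dx_i\wedge dy_i$, and the $\bG_m$-action with weights $(1,-1)$. The action preserves the function and the form, and the shift of the index $i$ preserves all three.

The critical locus of $t^2$ is an infinite chain of projective lines, with embedded points at the nodes. Let $X$ be its quotient by the shift $i\mapsto i+2$. This is a projective curve. The d-critical structure, the orientation and the action descend to it.

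The fixed locus consists of two reduced points of index $0$. So the right hand side of \eqref{eqBB} lies in degree $0$. At every point of $X$, the Milnor fibre of $t^2$ has two connected components, which are distinguished globally by the sign of $t$. Hence the lowest cohomology sheaf $\mathcal{H}^{-1}(P_{X,\Lambda})$ is the constant sheaf $\Lambda$, and $H^{-1}(X,P_{X,\Lambda})=\Lambda\neq0$.
\end{proof}

The identity \eqref{eqclass} still holds for this curve. So for general proper spaces it does not come from an isomorphism.

\section{Applications}\label{sectapp}

\subsection{Equivariant formality for tori}

Let $V$ be a representation of a torus $T$. For a real cocharacter $\lambda$ and $w\in\bR$, let $V^{\lambda>w}$ be the sum of the weight spaces on which $\lambda$ is greater than $w$.

\begin{corollary}\label{cortorus}
Let $X\subset\bP(V)$ be a projective oriented d-critical $T$-space satisfying \eqref{cond}, and let $Y=X\cap\bP(V^{\lambda>w})$. Then $R\Gamma(Y,P_{X,\Lambda}|_Y)$ and $R\Gamma_Y(X,P_{X,\Lambda})$ are inflated objects of $D_T(\pt,\Lambda)$. In particular,
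\[
H^*_T(X,P_{X,\Lambda})\simeq H^*(X,P_{X,\Lambda})\otimes_\bZ H^*(BT,\bZ).
\]
\end{corollary}

\begin{proof}
We may take $\Lambda=\bZ[1/2]$, or $\Lambda=\bZ$ for a global critical locus. The two complexes are then dual, because $P_X$ is self-dual. So we only treat the first one.

After perturbing and rescaling $(\lambda,w)$ without changing $Y$, we may assume that $\lambda$ is a primitive integral cocharacter which separates the weights of $V$. Then $\lambda$ and $T$ have the same fixed locus, and $Y$ is filtrable for $\lambda$ by $T$-invariant subsets. Write $T=\lambda(\bG_m)\times T'$, and put
\[
E_N=(\bC^{N+1}-\{0\})^{\dim T'},\qquad B_N=E_N/T'.
\]
The space $X\times^{T'}E_N$ is smooth over $[X/T']$. It is an oriented d-critical $\bG_m$-space satisfying \eqref{cond}.

The connecting morphisms of the filtration of $Y$ lie in $D_T(\pt,\Lambda)$. Up to a shift, they pull back to the connecting morphisms for $Y\times^{T'}E_N\to B_N$, which vanish by Theorem \ref{theomain}. For large $N$ this pullback is injective on the relevant groups of morphisms. So $R\Gamma(Y,P_{X,\Lambda}|_Y)$ is the direct sum of the complexes $R\Gamma(X^0_i,p_!\eta^*P_{X,\Lambda})$. Each of them is inflated by \eqref{eqss}, since $T$ acts trivially on $X^0_i$ and $p_!\eta^*P_{X,\Lambda}$ is perverse there up to a shift.
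\end{proof}

\subsection{Kirwan surjectivity}

Let $G$ be a connected reductive group of rank $r$. Let $G_c$ be a maximal compact subgroup, with Lie algebra $\mathfrak{g}_c$ and maximal torus $T_c$. The torsion primes of $G$ are the primes occurring in the torsion of $H^*(G_c,\bZ)$. Suppose that they are invertible in a ring $\Lambda_0\subset\bQ$. Then, by \cite{Bor,Dem}:
\begin{itemize}
\item $H^*(BT_c,\Lambda_0)\to H^*(G_c/T_c,\Lambda_0)$ is surjective;
\item $H^*(BG_c,\Lambda_0)$ is a polynomial ring $\Lambda_0[a_1,\dots,a_r]$ on homogeneous generators, and $H^*(BT_c,\Lambda_0)$ is free over it.
\end{itemize}

\begin{theorem}\label{theokirwan}
Let $V$ be a representation of $G$, and let $X\subset\bP(V)$ be a projective oriented d-critical $G$-space satisfying \eqref{cond}. Suppose that the stabilizers of the points of $X^{ss}$ are finite, and that their orders and the torsion primes of $G$ are invertible in $\Lambda$. Then $H^*_G(X,P_{X,\Lambda})\to H^*_G(X^{ss},P_{X,\Lambda})$ is surjective.
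\end{theorem}

\begin{proof}
We may assume $r\geq1$. Write $P=P_{X,\Lambda}$, and let $\Lambda_0\subset\bQ$ be obtained by inverting the orders of the semistable stabilizers and the torsion primes.

Fix a $G_c$-invariant Hermitian metric on $V$. Each $\lambda\in\mathfrak{g}_c$ gives a Hermitian operator $H_\lambda=-i\lambda$ on $V$. The moment map is defined by $\Phi_\lambda([v])=\langle H_\lambda v,v\rangle/|v|^2$. Let $X_\Phi\subset X$ be the common zero set of the $\Phi_\lambda$. Since the semistable points are stable, $X^{ss}\simeq G\times^{G_c}X_\Phi$ \cite{Kir}. Put
\[
M=R\Gamma_c(X-X_\Phi,P)\in D_{G_c}(\pt,\Lambda).
\]
We must show that the connecting map $\partial:H^*_{G_c}(X_\Phi,P)\to H^{*+1}_{G_c}(M)$ vanishes.

\emph{Step 1: half-spaces.} For $\lambda\in\mathfrak{g}_c$, let $Y_\lambda=X\cap\bP(V^{\lambda>0})$, where $V^{\lambda>0}$ is the sum of the positive eigenspaces of $H_\lambda$. We claim that the natural map
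\begin{align}\label{eqhalf}
R\Gamma_{Y_\lambda}(X,P)\to R\Gamma_c(\{\Phi_\lambda>0\},P)
\end{align}
is an isomorphism. The function $\Phi_\lambda$ increases strictly along the nonconstant orbits of the flow $\exp(tH_\lambda)\in G$. Take $\epsilon>0$ smaller than the positive eigenvalues. The flow identifies $\{\Phi_\lambda\geq\epsilon\}-Y_\lambda$ with $\{\Phi_\lambda=\epsilon\}\times[0,\infty)$, and $P$ is constant along it. So
\[
R\Gamma(X-Y_\lambda,P)\simeq R\Gamma(\{\Phi_\lambda\leq\epsilon\},P).
\]
These sublevel sets are compact, so we may pass to the limit $\epsilon=0$. This proves the claim.

\emph{Step 2: a filtration of $M$ of length $r$.} Let $\Sigma$ be the unit sphere of $\mathfrak{g}_c$ for an invariant norm, and let
\[
\mathcal{U}=\{(x,\lambda)\in X\times\Sigma:\Phi_\lambda(x)>0\}.
\]
This is a bundle of oriented open hemispheres over $X-X_\Phi$. So $M$ is a shift of $R\Gamma_c(\mathcal{U},P)$.

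The quotient $\Sigma/G_c$ is the intersection of $\Sigma$ with a closed Weyl chamber, and it has dimension $r-1$. Decompose it into finitely many open simplices $\sigma$, on each of which the roots and the weights of $V$ have constant sign. The subset $Y_\lambda=Y_\sigma$ and the centralizer $L_\sigma\subset G_c$ of $\lambda$ do not depend on $\lambda\in\sigma$. The part of $\mathcal{U}$ above $\sigma$ is $G_c\times^{L_\sigma}(\mathcal{U}\cap(X\times\sigma))$. The map \eqref{eqhalf} is defined in the family over $\sigma$. Hence the equivariant compactly supported cohomology of this part is a shift of $H^*_{L_\sigma,Y_\sigma}(X,P)$.

Filtering by the dimension of the simplices, we obtain morphisms
\[
0=M_r\to M_{r-1}\to\dots\to M_0=M
\]
with cones $C_k={\rm cone}(M_{k+1}\to M_k)$. Each $H^*_{G_c}(C_k)$ is a direct sum of shifts of modules $H^*_{L_\sigma,Y_\sigma}(X,P)$.

\emph{Step 3: a regular sequence.} The stabilizers on $X_\Phi$ have invertible order, so $H^*_{G_c}(X_\Phi,\Lambda_0)$ vanishes in large degrees. Choose $N$ such that the classes $b_j=a_j^N$ vanish in it.

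The restriction $H^*(G_c/T_c)\to H^*(L_\sigma/T_c)$ is surjective, so the Leray-Hirsch theorem applies to $T_c\subset L_\sigma$. It makes $H^*_{L_\sigma,Y_\sigma}(X,P)$ a direct summand of $H^*_{T_c,Y_\sigma}(X,P)$, as a module over $\Lambda_0[a_1,\dots,a_r]$. By Corollary \ref{cortorus}, the latter module is
\[
H^*_{Y_\sigma}(X,P)\otimes_{\Lambda_0}H^*(BT_c,\Lambda_0).
\]
Therefore $b_j$ is injective on $H^*_{G_c}(C_k)/(b_1,\dots,b_{j-1})$ for all $j$ and $k$.

\emph{Step 4: conclusion.} We finish with the standard argument known as the ghost lemma. In $D_{G_c}(\pt,\Lambda)$, let $\Kos_j$ be the tensor product of the fibres of the morphisms $b_i:\Lambda\to\Lambda[\deg b_i]$, for $i\leq j$. There are natural maps
\[
\Kos_r\to\Kos_{r-1}\to\dots\to\Kos_0=\Lambda .
\]
By Step 3 and induction on $j$, the module $H^*_{G_c}(\Kos_j\otimes C_k)$ is a shift of $H^*_{G_c}(C_k)/(b_1,\dots,b_j)$, and its map to $H^*_{G_c}(\Kos_{j-1}\otimes C_k)$ is zero.

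Take a class in $H^*_{G_c}(\Kos_{r-k}\otimes M_k)$. By the above, its image in $H^*_{G_c}(\Kos_{r-k-1}\otimes M_k)$ lifts to $H^*_{G_c}(\Kos_{r-k-1}\otimes M_{k+1})$. Apply this for $k=0,\dots,r-1$. Since $M_r=0$, we find that
\[
H^*_{G_c}(\Kos_r\otimes M)\to H^*_{G_c}(M)
\]
is zero.

On $X_\Phi$ the classes $b_j$ vanish, so $\Kos_r\to\Lambda$ has a section there. Every class $\alpha\in H^*_{G_c}(X_\Phi,P)$ thus lifts to $H^*_{G_c}(X_\Phi,\Kos_r\otimes P)$. Then $\partial\alpha$ lifts to $H^*_{G_c}(\Kos_r\otimes M)$, and so $\partial\alpha=0$.
\end{proof}

\end{document}
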